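\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\begin{document}

\title{Symmetry for the fractional $p$-Laplacian with non-Lipschitz nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded nonnegative weak solutions of
$$(-\Delta)^s_p u=f(u)$$
in a ball and in $\R^n$. If $sp>p-1$, they are radial and strictly decreasing for \emph{every} bounded Borel function $f$; in $\R^n$ we ask that $u\to0$ at infinity and $f\le0=f(0)$ near $0$. If $sp<p-1$, this is false in every dimension. Symmetry is then restored by a one-sided H\"older condition on $f$ of order $\beta$ with $(1+\beta)(1+sp)>p$, or by $u\in W^{1,1}_{loc}$. Continuity of $f$ is not enough: for each $s<1/2$ we construct a non-symmetric positive solution of $(-\Delta)^su=f(u)$ in dimension one with $f$ H\"older continuous.
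\end{abstract}

\section{Introduction}

Let $n\ge1$, $0<s<1$, $1<p<\infty$, and let $\Omega$ be the unit ball $B_1$ or $\R^n$. This paper is concerned with the problem
\be\label{eq}
(-\Delta)^s_pu=f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ outside }\Omega,
\ee
where, with the normalizing constant omitted,
$$(-\Delta)^s_pu(x)=PV\int_{\R^n}G(u(x)-u(y))K(x-y)\,dy,$$
$G(t)=|t|^{p-2}t$ and $K(z)=|z|^{-n-sp}$. Put $p'=p/(p-1)$ and
$$[u]_\alpha^p=\iint\frac{|u(x)-u(y)|^p}{|x-y|^{n+\alpha p}}\,dx\,dy,\qquad E(u)=\frac1{2p}[u]_s^p .$$
By a \emph{solution} we mean a bounded function $0\le u\in W^{s,p}_{loc}(\R^n)$, $u\not\equiv0$, which vanishes outside $\Omega$, tends to $0$ at infinity, and satisfies
\be\label{weak}
\langle E'(u),\varphi\rangle:=\frac12\iint G(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy=\int_\Omega f(u)\varphi
\ee
for all compactly supported $\varphi\in W^{s,p}(\R^n)$ vanishing outside $\Omega$. Throughout, $f$ is a bounded Borel function on $[0,\sup u]$ and $F(t)=\int_0^tf$. Functions of $x$ are identified if they agree almost everywhere.

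For the Laplacian and Lipschitz $f$, radial symmetry goes back to Gidas, Ni and Nirenberg \cite{GNN}; for $(-\Delta)^s$ see \cite{JW} \cite{CLL}. Chen and Li \cite{CL} extended the method of moving planes to $(-\Delta)^s_p$. They treated $C^{1,1}_{loc}$ solutions, with $f(u)=u^q$, $q\ge p-1$, in the ball, and with $f'\le0$ near $0$ in $\R^n$. The regularity required of $u$ has recently been lowered. Biswas, Roy and Sen \cite{BRS} dealt with $C^1$ solutions for $p>2$. Xu and Yang \cite{XY} proved symmetry of weak solutions in the ball for $1<p\le2$ and Lipschitz $f$ with $f(0)\ge0$, and also studied pure powers in $\R^n$. Ye and Zhang \cite{YZ} obtained related comparison principles and symmetry theorems for Lipschitz $f$. The critical equation with a Hardy potential is treated in \cite{H} by Steiner symmetrization.

Moving planes require a bound on difference quotients of $f$, and for local operators some such condition is really needed: there are non-radial nonnegative solutions in a ball with H\"older continuous $f$ \cite{GNN} \cite{Br}. We show that the nonlocal problem needs no regularity of $f$ at all when $sp>p-1$, and that this threshold is sharp.

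We keep the usual notation
$$\Sigma_\lambda=\{x_1<\lambda\},\qquad x^\lambda=(2\lambda-x_1,x'),\qquad w_\lambda(x)=u(x^\lambda)-u(x),$$
but we do not move the plane. Instead we show for each fixed plane that $w_\lambda$ cannot change sign in $\Sigma_\lambda$. The main tool is the following.

\begin{mthm}[A key energy estimate]\label{T1}
Let $u\ge0$ be bounded, tend to $0$ at infinity, be continuous on almost every line parallel to $e_1$, and have $E(u)<\infty$. Suppose that $w_\lambda$ takes both signs on subsets of $\Sigma_\lambda$ of positive measure. Then there is $c>0$ and, for each small $t>0$, a function $v_t$ equimeasurable with $u$ such that
\be\label{near}
\min_{|\tau|\le2t}u(x+\tau e_1)\le v_t(x)\le\max_{|\tau|\le2t}u(x+\tau e_1)
\ee
and $E(v_t)\le E(u)-ct$. If $\lambda\le0$ and $u$ vanishes outside $B_1$, so does $v_t$.
\end{mthm}

We apply it under any one of three conditions.
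\begin{itemize}
\item[(A)] $sp>p-1$, or else $p=2$ and $s=1/2$.
\item[(B)] For some $\beta\in(0,1]$ with $(1+\beta)(1+sp)>p$,
$$f(b)-f(a)\le C(b-a)^\beta\qquad\mbox{whenever }0\le a<b\le\sup u .$$
\item[(C)] $u\in W^{1,1}_{loc}(\R^n)$.
\end{itemize}
Conditions (A) and (C) put no restriction on $f$. Condition (B) allows downward jumps. It holds for every Lipschitz $f$ if $p(1-2s)<2$, and so for all $p$ if $s\ge1/2$.

\begin{mthm}\label{T2}
Let $u$ be a solution in $\Omega=B_1$, and assume (A), (B) or (C). Then $u$ is positive in $B_1$ and is a strictly decreasing function of $|x|$ there.
\end{mthm}

\begin{mthm}\label{T3}
Let $u$ be a solution in $\Omega=\R^n$, with $f(0)=0$. Assume one of the following:

(i) (A) holds, and $f\le0$ on some interval $[0,\delta]$;

(ii) (A) holds, $E(u)<\infty$ and $f(u)\in L^{p'}(\R^n)$;

(iii) (B) or (C) holds, and $f$ is nonincreasing on some interval $[0,\delta]$.

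\noindent Then $u$ is positive and is a strictly decreasing function of $|x-x^o|$ for some $x^o$.
\end{mthm}

\begin{rem}
If $u>0$ in $\R^n$ and $f$ is nonincreasing on $(0,\delta]$, then $f(0+)\le0$. Otherwise comparison with the torsion functions of distant unit balls would contradict $u\to0$. One may therefore set $f(0)=0$. So (iii) extends the whole space theorem of \cite{CL} from $C^{1,1}_{loc}$ solutions to weak solutions in $W^{1,1}_{loc}$, with no regularity of $f$.
\end{rem}

The next two results show what happens below the threshold.

\begin{mthm}\label{T4}
Let $sp<p-1$, $n\ge1$, and $\Omega=B_1$ or $\R^n$. There are a bounded Borel function $f$ and a H\"older continuous solution, positive in $\Omega$, which is not symmetric about any hyperplane. If $\Omega=\R^n$, one can take $f(0)=0$ and $f\le0$ near $0$.
\end{mthm}

\begin{mthm}\label{T5}
Let $n=1$, $p=2$, $0<s<1/2$, and $\Omega=(-1,1)$ or $\R$. There are a H\"older continuous function $f$ and a continuous solution $u$, positive in $\Omega$, which is not symmetric about any point. Moreover $f(t)=-ct$ near $0$ with $c>0$, and $f$ is locally Lipschitz except at the single value $\max u$.
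\end{mthm}

Thus for the fractional Laplacian in a ball, symmetry holds for all bounded Borel $f$ if and only if $s\ge1/2$. In dimension one the same equivalence holds for continuous $f$. We do not settle the endpoint $sp=p-1$ for Borel $f$ when $p\ne2$, the optimality of $\beta$ in (B), or the case of Lipschitz $f$ with $p(1-2s)\ge2$ when (C) is not assumed.

Proving symmetry by testing the equation with a continuous Steiner symmetrization is Brock's idea \cite{Br}, and sliding intervals already appear in \cite{BLL}. The linear decrease of a nonlocal energy along such a deformation was found by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, and was carried over to Gagliardo seminorms by Delgadino and Vaughan \cite{DV}; see \cite{H} \cite{WX} for recent uses of symmetrization with power nonlinearities. Theorem \ref{T1} is a variant of the estimates in \cite{CHVY} \cite{DV}, which we prove directly. The regularity argument in Lemma \ref{reg} follows Savar\'e \cite{Sa}; compare \cite{BL} \cite{BLN}. The proof of Theorem \ref{T5} uses the picture of thin layers interacting like point charges, familiar from dislocation theory \cite{DFV}.

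Section 2 contains the proof of Theorem \ref{T1} and the other tools. Sections 3 and 4 deal with the ball and the whole space, and Section 5 with the counterexamples. One elementary lemma is left to the Appendix.

\section{The Energy Estimate and a Maximum Principle}

Let $O_t(x)$ be the difference between the maximum and the minimum in (\ref{near}). It is bounded, and $O_t\to0$ a.e.\ as $t\to0$.

\medskip
{\bf Proof of Theorem \ref{T1}.}

{\em Step 1. A discrete motion.} Fix $t,\eta\in(0,1)$ and an integer $N$, and let $\ep=t/N$. Cut every line parallel to $e_1$ into cells $k\ep<x_1<(k+1)\ep$. Let $u^0$ be obtained by averaging $(u-\eta)^+$ over each cell. On each line, the set $\{u^0>h\}$, $h\ge0$, is a finite union of cells. Call its maximal strings of adjacent cells \emph{blocks}, and denote by $c_I\in\frac\ep2\mathbb Z$ the center of a block $I$. Shift every block with $c_I<\lambda$ by $\ep$ to the right, and leave the others in place.

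Blocks of the same level remain disjoint. Inclusions $I\subset J$ are also preserved. Indeed, if only $I$ moves, then $c_I<c_J$, so $J$ has a spare cell to the right of $I$. If only $J$ moves, then $c_J<c_I$, so it has one to the left. The new sets are therefore the superlevel sets of a function $u^1$ equimeasurable with $u^0$, and $u^1(x)$ lies between $u^0(x)$ and $u^0(x-\ep e_1)$.

Repeating the procedure, with the blocks determined afresh each time, gives $u^2,\dots,u^N$. They all satisfy (\ref{near}) with $(u-\eta)^+$ in place of $u$. If $\lambda\le0$, the cells meeting a chord of $B_1$ form a block which is centered at $0$ and does not move. So if $u=0$ outside $B_1$, then $u^N=0$ outside $B_{1+\ep}$.

{\em Step 2. No energy increases.} Let $W\ge0$ be bounded, integrable, radial and nonincreasing, and let $E_W(v)=\iint|v(x)-v(y)|^pW(x-y)$. From
$$|a-b|^p=a^p+b^p-p(p-1)\int_0^a\!\!\int_0^b|h-k|^{p-2}\,dk\,dh\qquad(a,b\ge0)$$
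we see that $E_W(u^m)$ equals $2\|W\|_1\|u^0\|_p^p$ minus
\be\label{layer}
p(p-1)\iint|h-k|^{p-2}\iint\sum_{I,J}\Big(\int_I\!\int_JW(x-y)\,dy_1dx_1\Big)dx'dy'\,dh\,dk .
\ee
Here $I$ runs over the blocks of $\{u^m(\cdot,x')>h\}$ and $J$ over those of $\{u^m(\cdot,y')>k\}$. As a function of $z=c_J-c_I$, the term in parentheses is a convolution of three symmetric decreasing functions. It is thus even and nonincreasing in $|z|$. If exactly one of the two blocks moves, say $I$, then $z\ge\ep/2$ and $|z-\ep|\le z$. Hence no term of (\ref{layer}) decreases, and $E_W(u^{m+1})\le E_W(u^m)$.

{\em Step 3. One energy decreases linearly.} Define
$$P^\pm(v;h)=\int_{\Sigma_\lambda}(\lambda-x_1)\big(1_{\{v>h\}}(x^\lambda)-1_{\{v>h\}}(x)\big)^\pm dx,$$
$$Q(v)=\int_{h_o}^\infty\!\int_{h_o}^\infty|h-k|^{p-2}P^-(v;h)P^+(v;k)\,dh\,dk .$$
Since $w_\lambda$ takes both signs, we can fix $h_o>0$ with $Q(u)>0$. All the sets $\{u^m>h_o\}$ lie in a fixed ball $B_{R/2}$, and $|u^m-u|\le\eta+O_t$. By dominated convergence, $Q(u^m)\ge Q(u)/2$ for all $m\le N$ once $t$ and $\eta$ are small.

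Let $W_o(z)=c_o(R^2-|z|^2)^+$, with $c_o>0$ so small that $K-W_o$ is radially nonincreasing, and hence nonnegative. For $W=W_o$, $h,k>h_o$ and $c_I<\lambda\le c_J$, one step increases the term in parentheses in (\ref{layer}) by exactly
$$c_o|I||J|\,\ep\,\big(2(c_J-c_I)-\ep\big)\ \ge\ \ep|I||J|\big(c(\lambda-c_I)(c_J-\lambda)-c_o\ep\big).$$
For a single interval $I$, the function $1_I(x^\lambda)-1_I(x)$ has one sign on $x_1<\lambda$, so
$$\int_{x_1<\lambda}(\lambda-x_1)\big(1_I(x^\lambda)-1_I(x)\big)^\pm dx_1=|I|(c_I-\lambda)^\pm .$$
By subadditivity, $\int\sum_I|I|(c_I-\lambda)^\pm dx'\ge P^\pm(u^m;h)$. Consequently each step lowers $E_{W_o}$ by at least $\ep(cQ(u^m)-C\ep)$. For large $N$ this gives
$$E_{W_o}(u^N)\le E_{W_o}(u^0)-ct,$$
with $c>0$ independent of $t,\eta,N$.

{\em Step 4. The limit.} Let $\eta\to0$, and let $N\to\infty$ so fast that $\|u^0-(u-\eta)^+\|_p\to0$. Then $\limsup E_W(u^0)\le E_W(u)$ for every $W$ as above. For $W=1_{B_\rho}/|B_\rho|$, Jensen's inequality and Step 2 yield
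$$\limsup\|u^N-W*u^N\|_p^p\le E_W(u)\le C\rho^{sp}.$$
For fixed $\rho$ the functions $W*u^N$ are uniformly bounded and Lipschitz. So a subsequence of $u^N$ converges in $L^p_{loc}$ and a.e.\ to a function $v_t$, which satisfies (\ref{near}) and the assertion about the support. It is equimeasurable with $u$, because the sets $\{u^N>h\}$ are uniformly bounded for each $h>0$. By Fatou's lemma,
$$E_{W_o}(v_t)\le E_{W_o}(u)-ct,\qquad E_W(v_t)\le E_W(u)\ \mbox{ for }W=\min\{K-W_o,j\}.$$
Add these inequalities and let $j\to\infty$. $\Box$

\begin{lem}[A maximum principle for anti-symmetric functions]\label{mp}
Let $u$ be a solution with $E(u)<\infty$ which, for each direction, is continuous on almost every line in that direction. Suppose that, for every choice of the $x_1$-axis and every $\lambda\le0$, any family $v_t$ furnished by Theorem \ref{T1} satisfies
\be\label{goal}
\langle E'(u),v_t-u\rangle\ge-o(t)\qquad\mbox{as }t\to0 .
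\ee
Then no $w_\lambda$ changes sign in $\Sigma_\lambda$. Moreover, in $\Omega$ the function $u$ is positive and is a strictly decreasing function of $|x-x^o|$ for some $x^o$, with $x^o=0$ if $\Omega=B_1$.
\end{lem}

{\bf Proof.} Every hyperplane has the form $\{x_1=\lambda\}$ with $\lambda\le0$ for a suitable axis. If $w_\lambda$ changed sign, the convexity of $E$ would give
$$\langle E'(u),v_t-u\rangle\le E(v_t)-E(u)\le-ct,$$
contrary to (\ref{goal}).

Radial symmetry now follows by a familiar argument (compare \cite{BS}). Fix $0<h<\sup u$, and let $x^o$ be the barycenter of $\phi=(u-h)^+$. If $x^o_1>\lambda$, then
$$\int_{\Sigma_\lambda}(\lambda-x_1)\big(\phi(x^\lambda)-\phi(x)\big)dx=(x^o_1-\lambda)\int\phi>0 .$$
Hence $w_\lambda\ge0$ and $w_\lambda\not\equiv0$ in $\Sigma_\lambda$. Apply this to the plane bisecting two Lebesgue points $x,y$ with $|y-x^o|<|x-x^o|$ to get $u(y)\ge u(x)$. So $u$ is a nonincreasing function of $|x-x^o|$.

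Suppose that $u$ equals a constant $k$ on a nonempty open set $D\subset\Omega$. Then (\ref{eq}) holds pointwise in $D$. Choose the plane and the point $x$ so that $x,x^\lambda\in D$ and $x_1<\lambda<x^o_1$. Subtracting the equations at $x$ and $x^\lambda$, we obtain
$$0=\int_{\Sigma_\lambda}\big[G(k-u(y))-G(k-u(y^\lambda))\big]\big[K(x-y)-K(x-y^\lambda)\big]dy>0,$$
which is absurd. Therefore $\{u>0\}=\Omega$, and $u$ is strictly decreasing there. In the ball this forces $x^o=0$. $\Box$

\medskip
The next two lemmas serve to verify (\ref{goal}).

\begin{lem}\label{chain}
Let $u\in W^{1,1}_{loc}(\R^n)$ be a solution, let $v_t$ be as in Theorem \ref{T1} with $\lambda\le0$, and let $g$ be a bounded Borel function. Assume that $\Omega=B_1$, or that $g=0$ on some $[0,\delta]$, or that $\nabla u\in L^p$ and $g(u)\in L^{p'}$. Then $\int g(u)(v_t-u)=o(t)$.
\end{lem}

{\bf Proof.} We have $|v_t-u|\le O_t\le t\,m_t$, where
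$$m_t(x)=\frac1t\int_{-2t}^{2t}|\partial_1u(x+\tau e_1)|\,d\tau\to4|\partial_1u|$$
in $L^1_{loc}$, and also in $L^p$ in the third case. Let $g_o\in C^1_c(0,\infty)$. Its primitive has the same integral on $u$ as on $v_t$. By Taylor's formula, for some $R$,
$$\Big|\int g_o(u)(v_t-u)\Big|\le C\int_{B_R}|v_t-u|^2\le Ct\int_{B_R}m_tO_t=o(t).$$
In each of the three cases it follows that
$$\limsup_{t\to0}\frac1t\Big|\int g(u)(v_t-u)\Big|\le4\int|g-g_o|(u)\,|\partial_1u|\,dx=4\|g-g_o\|_{L^1(\mu)},$$
where $\mu$ is the image of $|\partial_1u|\,dx$ under $u$. This measure is locally finite on $(0,\infty)$. It has no mass at $0$, since $\nabla u=0$ a.e.\ on $\{u=0\}$. As $g\in L^1(\mu)$, the right side can be made arbitrarily small. $\Box$

\medskip
For $|z|\le1$ and $t\ge0$ define
$$S_t\phi(x)=\phi(x+tz)\ \mbox{ if }\Omega=\R^n,\qquad S_t\phi(x)=\phi(z+e^t(x-z))\ \mbox{ if }\Omega=B_1 .$$
For each $z$ this is a semigroup acting on the functions that vanish outside $\Omega$. For such functions,
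\be\label{shift}
\|S_t\phi-\phi\|_p\le Ct^\gamma[\phi]_\gamma\qquad(0<\gamma<1,\ 0<t\le1).
\ee
To see this, compare both $\phi(x)$ and $S_t\phi(x)$ with $\phi(y)$, and average over $y\in B_t(x)$.

\begin{lem}\label{reg}
Let $1\le q\le p$ and $q(1+sp)>p$. Let $u$ vanish outside $\Omega$, with $E(u)<\infty$, and suppose that for $|z|\le1$ and $0<t\le1$,
\be\label{D}
D_t:=E(S_tu)-E(u)-\langle E'(u),S_tu-u\rangle\le C\big(t+\|S_tu-u\|_p^q\big).
\ee
If $q=1$, then $\nabla u\in L^p(\R^n)$. If $q>1$, then for every choice of the $x_1$-axis, $u$ is continuous on almost every line parallel to it, and $\|O_t\|_p^q=o(t)$.
\end{lem}

{\bf Proof.} Suppose that $[u]_\alpha<\infty$, where $s\le\alpha<1$ and $q\alpha\le1$. Then $D_t\le Ct^{q\alpha}$ by (\ref{shift}). Put $\varphi=S_tu-u$ and recall that
$$|b|^p-|a|^p-pG(a)(b-a)\ge c(|a|+|b|)^{p-2}|b-a|^2 .$$
If $p\ge2$, this gives $[\varphi]_s^p\le CD_t$. If $p<2$, together with H\"older's inequality it gives
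$$[\varphi]_{s'}^2\le CD_t\big([u]_\alpha+[S_tu]_\alpha\big)^{2-p},\qquad s'=\frac{sp+(2-p)\alpha}2 .$$
In both cases, (\ref{shift}) applied to $\varphi$ yields $\|(S_t-1)^2u\|_p\le Ct^{\alpha'}$, where
$$\alpha'=\alpha+\frac{sp-(p-q)\alpha}{\max\{p,2\}}\ge\alpha+\kappa,\qquad\kappa=\frac{1+sp-p/q}{\max\{p,2\}}>0 .$$
Iterating the identity $2(S_t-1)=(S_{2t}-1)-(S_t-1)^2$, we get $\|S_tu-u\|_p\le Ct^\gamma$ for every $\gamma<\alpha'$ with $\gamma\le1$. It follows that $\|u(\cdot+h)-u\|_p\le C|h|^\gamma$ for small $h$. (In the ball, subtract the estimates for the centers $z$ and $0$.) So $[u]_\gamma<\infty$ whenever $s\le\gamma<\min\{1,\alpha+\kappa\}$, and $\nabla u\in L^p$ if $\alpha+\kappa>1$.

Start from $\alpha=s$ and repeat finitely many times. If $q=1$ we reach $\nabla u\in L^p$. If $q>1$ we reach $[u]_\alpha<\infty$ with $1/q<\alpha<1$. Then $\alpha p>1$ and $\int[u(\cdot,x')]_{W^{\alpha,p}(\R)}^pdx'\le C[u]_\alpha^p$. Morrey's inequality on segments of length $4t$ gives the continuity, as well as $\|O_t\|_p\le Ct^\alpha$. $\Box$

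\section{Symmetry and Monotonicity in the Ball}

We begin with an observation used in this section and the next. Under (B) we may lower $\beta$ so that $q=1+\beta$ satisfies $1<q\le p$ and $q(1+sp)>p$. Then for all $a,b\in[0,\sup u]$, in either order,
\be\label{taylor}
F(b)-F(a)-f(a)(b-a)\le C|b-a|^q .
\ee

{\bf Proof of Theorem \ref{T2}.}

{\em Step 1. Regularity.} By scaling, $E(S_tu)=E(u)+O(t)$ and $\int F(S_tu)=\int F(u)+O(t)$. The equation gives
$$D_t=O(t)-\int f(u)(S_tu-u).$$
If $sp>p-1$, this is (\ref{D}) with $q=1$. Then $\nabla u\in L^p(\R^n)$ by Lemma \ref{reg}, and (C) holds. Under (B), it gives (\ref{D}) with $q=1+\beta$, by (\ref{taylor}) and H\"older's inequality.

If $p=2$ and $s=1/2$, then $u\in C^{1/2}(\R^n)$, because the right side of (\ref{eq}) is bounded \cite{RS}. Away from $\partial B_1$, the distribution $(-\Delta)^{1/2}u$ is therefore a function which is $O(|1-|x||^{-1/2})$, and $O(|x|^{-n-1})$ at infinity. Nothing is concentrated on $\partial B_1$, since cut-off functions of shrinking neighborhoods of $\partial B_1$ tend weakly to $0$ in $H^{1/2}$. So $(-\Delta)^{1/2}u\in L^{3/2}(\R^n)$. By the boundedness of the Riesz transforms, $\nabla u\in L^{3/2}$, and (C) holds again.

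{\em Step 2. The sign of $w_\lambda$.} By Lemma \ref{mp} it suffices to verify (\ref{goal}), whose left side equals $\int f(u)(v_t-u)$. Under (C) this is $o(t)$ by Lemma \ref{chain}. Under (B), equimeasurability, (\ref{taylor}) and Lemma \ref{reg} give
$$-\int f(u)(v_t-u)=\int_{B_1}\big[F(v_t)-F(u)-f(u)(v_t-u)\big]\le C\|O_t\|_p^q=o(t).\quad\Box$$

\section{Symmetry and Monotonicity in the Whole Space}

{\bf Proof of Theorem \ref{T3}.}

{\em Step 1. Finite energy.} Assume that $f\le0$ on $[0,\delta]$, as is the case in (i) and (iii). Testing with $(u-\ep)^+$, $\ep<\delta$, gives
$$pE((u-\ep)^+)\le\int_{\{u>\delta\}}|f(u)|\,u<\infty,$$
so $E(u)<\infty$. The test function $\varphi=\min\{(u-\ep)^+/\ep,1\}$ is a nondecreasing function of $u$, so $\int f(u)\varphi\ge0$. Letting $\ep\to0$, we obtain $\int f(u)^-\le\int f(u)^+<\infty$. Thus $f(u)\in L^1\cap L^\infty$, and (i) is a special case of (ii).

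In this situation (\ref{weak}) holds for every bounded $\varphi\ge0$ of finite energy which tends to $0$ at infinity: use $(\varphi-\ep)^+$ and dominated convergence. In particular it holds for $u$, $S_tu$ and $v_t$.

{\em Step 2. Case (ii).} By density, (\ref{weak}) holds for all $\varphi\in W^{s,p}(\R^n)$. Hence $D_t\le\|f(u)\|_{p'}\|S_tu-u\|_p$, and $\nabla u\in L^p$ by Lemma \ref{reg} when $sp>p-1$. When $p=2$ and $s=1/2$, the same conclusion follows from Plancherel's theorem. Now $v_t-u\in W^{s,p}(\R^n)$, and Lemma \ref{chain} gives (\ref{goal}).

{\em Step 3. Case (iii).} Write $f=f_1+f_2$ with $f_1(t)=f(\min\{t,\delta\})$. The primitive $F_1$ of $f_1$ is concave, and $|F_1(u)|\le u|f_1(u)|$. Therefore $F_1(u)$ and $F(u)$ are integrable.

Under (C) we have
$$\int f_1(u)(v_t-u)\ge\int F_1(v_t)-\int F_1(u)=0,$$
while $\int f_2(u)(v_t-u)=o(t)$ by Lemma \ref{chain}. This is (\ref{goal}).

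Under (B), let $v$ be $S_tu$ or $v_t$. Outside a fixed ball both $u$ and $v$ are at most $\delta$, so $F(v)-F(u)-f(u)(v-u)\le0$ there. Inside that ball we use (\ref{taylor}). Since $\int F(v)=\int F(u)$,
$$-\int f(u)(v-u)\le C\|v-u\|_p^q .$$
With $v=S_tu$ this is (\ref{D}). With $v=v_t$ it then gives (\ref{goal}), by Lemma \ref{reg}.

In all cases Lemma \ref{mp} finishes the proof. $\Box$

\section{Non-symmetric Solutions}

{\bf Proof of Theorem \ref{T4}.} We construct a function which has bounded fractional $p$-Laplacian and is injective off a null set.

Fix $\gamma$ with $sp/(p-1)<\gamma<1$. Let $\zeta:[0,1]\to[0,1]$ be a Cantor function of class $C^\gamma$; it vanishes only at $0$ and is locally constant off a closed null set. Enumerate the balls $B_{r_k}(x_k)\subset\Omega$ with rational centers and rational radii $r_k\le1$, and set $\psi_k=\zeta((r_k-|x-x_k|)^+)$. These functions separate the points of $\Omega$. On a Borel set $\Omega'\subset\Omega$ of full measure, each of them takes only countably many values. Let
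$$u=\sum_{i\ge1}\ep_i\psi_i,\qquad u_k=\sum_{i\le k}\ep_i\psi_i,$$
where the $\ep_k>0$ are chosen inductively as follows.

We require that $\|\ep_k\psi_k\|_{C^\gamma}\le2^{-k}e^{-|x_k|}$. We also require that on $\Omega'$ the value of $u_k$ determine those of $\psi_1,\dots,\psi_k$; this excludes only countably many $\ep_k$. Next we take a finite set $V_k$ such that $Z_k=\Omega'\cap u_k^{-1}(V_k)$ covers $\Omega$ up to Gaussian measure $2^{-k}$. We require of the later coefficients that $\sum_{i>k}\ep_i$ be less than the smallest gap in $V_k$.

The set $Z=\liminf Z_k$ has full measure in $\Omega$. If $x,y\in Z$ and $u(x)=u(y)$, then $u_k(x)=u_k(y)$ for all large $k$, whence $x=y$. So $u$ is injective on $Z$ and cannot be invariant under any reflection.

Also, $u>0$ in $\Omega$ and $\|u\|_{C^\gamma(B_1(x))}\le Ce^{-|x|}$. Since $\gamma(p-1)>sp$, the energy is finite, and $g=(-\Delta)^s_pu$ is an absolutely convergent integral and is bounded. By the Lusin--Souslin theorem, $u(Z)$ is a Borel set and $(u|_Z)^{-1}$ is a Borel map. Put $f=g\circ(u|_Z)^{-1}$ on $u(Z)$ and $f=0$ elsewhere. Then $u$ solves (\ref{eq}). If $\Omega=\R^n$, then $g(x)\le Ce^{-(p-1)|x|}-c|x|^{-n-sp}<0$ for large $|x|$, so $f\le0$ near $0$. $\Box$

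\medskip
{\bf Proof of Theorem \ref{T5}.} The solution will be close to a step function whose superlevel sets form a tree of intervals. The operator must take the same value at the two ends of each interval. The imbalance on one interval is cancelled by placing many much smaller intervals on top of it, and so on indefinitely.

Put $\sigma=2s<1$ and $L=\sigma(-\Delta)^s_2$. At a jump we give a function the mean of its one-sided limits. For $I=(e_-,e_+)$ we then have $L1_I(e_\pm)=|I|^{-\sigma}$ and
$$L1_I(x)=\begin{cases}(x-e_-)^{-\sigma}+(e_+-x)^{-\sigma},&x\in I,\\[2pt] -\sigma\int_I|x-y|^{-1-\sigma}dy,&x\notin\bar I.\end{cases}$$
Let $\ell=2^{1/\sigma}$. After a dilation we may take $\Omega=(-2\ell,2\ell)$ or $\R$.

{\em Step 1. A tree of intervals.} For small $r>0$ set
$$\nu=\frac{1+\sigma}2,\qquad N=\lfloor r^{-\nu}\rfloor,\qquad\tau=r^{(1+\nu)/2}.$$
The following lemma is proved in the Appendix.

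\begin{lem}\label{row}
Let $\tau'\in\{\tau,2\tau\}$, and prescribe $N$ lengths in $[(2/3)^{1/\sigma},\ell]$. There are intervals $J_1<\dots<J_N$ with these lengths, and with positive gaps depending continuously on the lengths, such that for $1\le i<N$,
\be\label{tension}
\sigma(1+\sigma)\sum_{k\le i<m}\int_{J_k}\!\int_{J_m}|x-y|^{-2-\sigma}=\tau'\min\{i,N-i\}.
\ee
The values of $\sum_{m\ne i}L1_{J_m}$ at the two ends of $J_i$ differ by at most $\tau'$. As $r\to0$, uniformly in the lengths, the smallest gap tends to $\infty$ and the diameter of $\bigcup J_i$ is $o(1/r)$.
\end{lem}

Call such an arrangement a \emph{chain}. Take a rooted tree in which every vertex has $N$ left and $N$ right children. Give each vertex $I$ two parameters
$$\mu_I\in[\tfrac12,\tfrac32],\qquad\xi_I\in[-1,1].$$
A vertex $I$ of generation $j\ge0$ will be an interval with length $r^j\mu_I^{-1/\sigma}$ and center $c_I$. The root $I_o$ is centered at $0$. In the local variable $X=r^{-j}(x-c_I)$, put $I^*=\{|X|<\ell\}$, and on $I$ put $\psi_I=L_X1_I-\mu_I$.

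The function $\psi_I$ is even and uniformly convex, it blows up at $\partial I$, and $\psi_I(0)<9/2$. So there are points $X_-<0<X_+$ with
$$\psi_I(X_\pm)=\frac{11}2\pm\frac{\xi_I}8 .$$
They stay at a fixed distance from $0$ and from $\partial I$. The right children of $I$ form a chain with $\tau'=\tau$, shrunk by the factor $r$ and centered at $X_+$. The left children are placed in the same way at $X_-$, with $\tau'=2\tau$. For small $r$, the sets $J^*$ of the children $J$ are disjoint and lie well inside $I$.

Let $A_j$ be the union of the intervals of generation $j$. Then $|A_j|\le\ell(2Nr)^j\to0$. Set
$$a_j=(r^\sigma/2)^j,\qquad h_j=\sum_{i<j}a_i,\qquad M=\sum_{i\ge0}a_i,\qquad U=\sum_{j\ge0}a_j1_{A_j}.$$

{\em Step 2. The values of $LU$ at the jumps.} For $I=(e_-,e_+)$ of generation $j$, define $m_I$ and $d_I$ by
$$2^j\big(LU(e_\pm)-13\big)=m_I-12\pm d_I/2 .$$
We claim that as $r\to0$, uniformly in $I$ and in the parameters,
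\be\label{m}
m_I=2m_P+\mu_I-1\pm\xi_P/4+o(1),
\ee
\be\label{d}
d_I=-\frac{r^{1+\sigma}}2\sum_{J\ {\rm child\ of}\ I}\mu_J^{-1/\sigma}\psi_I'(X_\pm)+o(r^\nu).
\ee
Here $P$ is the parent of $I$, and for the root we put $m_P=\xi_P=0$. The sign refers to the chain containing $I$ in (\ref{m}), and to the one containing $J$ in (\ref{d}).

Use the variable $X$ of $I$ and measure $LU$ in units of $2^{-j}$. This gives $I$ height $1$ and its children height $r^\sigma/2$. Divide the intervals into four groups.

(1) The interval $I$ contributes $\mu_I$ at both of its ends.

(2) The descendants of $I$ have total mass $O(Nr^{1+\sigma})=O(r^\nu)$, and all but $O(r^{2\nu})$ of it belongs to the children. They contribute $o(1)$ on $\partial I$. Since $L1_J(e_+)-L1_J(e_-)=-\int_J\psi_I'$, their contribution to $d_I$ has the form of the right side of (\ref{d}).

(3) The other members of the chain of $I$, with their descendants, contribute $o(1)$ on $\bar I$, because the gaps tend to infinity. To $d_I$, the members contribute at most $2\tau=o(r^\nu)$. Their descendants have mass $O(r^\nu)$ per member and so contribute $o(r^\nu)$.

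(4) Let $U_4$ be the sum of the remaining terms of $U$. In the variable $x$, we have $U_4=h_j$ within distance $cr^{j-1}$ of $I$. Also $|U_4-h_j|\le Ca_i$ within distance $cr^{i-1}$ for $1\le i<j$, and $|U_4-h_j|\le C$ everywhere. Hence on $\bar I$,
$$|(LU_4)'|\le C\sum_{i<j}a_ir^{-i(1+\sigma)}\le C(2r)^{1-j}.$$
In our units, the oscillation of $LU_4$ on $\bar I$ is therefore $O(r)$.

For the root, groups (3) and (4) are empty. This proves (\ref{d}), and also (\ref{m}) for the root. For any other $I$, group (4) has three parts. The first is $P$. The second is the other chain of $P$ with its descendants, which contributes $o(1)$ on $\bar I$. The third consists of groups (3) and (4) of $P$, whose contribution oscillates by $o(1)$ on $\bar P$. So the mean of $LU$ on $\partial I$ exceeds its mean on $\partial P$ by $2^{-j}(\mu_I+2\psi_P(X_\pm)+o(1))$. This is (\ref{m}).

Suppose that $\xi_I=1$, that $\mu_J\le1$ for the right children, and that $\mu_J\ge1$ for the left ones. Then the sum in (\ref{d}) is at least $N(\psi_I'(X_+)-|\psi_I'(X_-)|)\ge cN$, so
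\be\label{sign}
d_I\le-cr^\nu .
\ee
In the mirror situation with $\xi_I=-1$ we have $d_I\ge cr^\nu$. We now \emph{fix} $r$ so small that these inequalities hold and the error in (\ref{m}) is at most $1/16$. From here on constants may depend on $r$. The symbol $o(1)$ refers to a new parameter $\ep\to0$, and is uniform in the vertices and in all other parameters.

{\em Step 3. An auxiliary problem.} Let $\omega=\ep^{3/\sigma}$. Around each endpoint $e$ of generation $j$ take the \emph{window} $|x-e|\le\omega r^j$. Let $\rho_j=1_{A_j}$ outside these windows. In the window of $e$, let $\rho_j$ be a function $\theta_e$ with values in $[0,1]$, nondecreasing for a left endpoint and nonincreasing for a right one. The $\theta_e$, rescaled to $[-1,1]$ and given the $L^1$ topology, are further parameters. The set $\mathcal K$ of all parameters $(\mu_I,\xi_I,\theta_e)$ is convex, and it is compact in the product topology. The function $\rho=\sum2^{-j}\rho_j\in L^2$ depends continuously on them.

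Let $b$ be the continuous function on $(-\infty,M]$ with $b(z)=z$ for $z\le1$ and with slope $r^{-\sigma j}$ on $[h_j,h_{j+1}]$. Then $b(h_{j+1})-b(h_j)=2^{-j}$ and $b(M)=2$. Let $u$, with $u-13\ep\in H^s(\R)$ vanishing outside $\Omega$, solve the obstacle problem
\be\label{aux}
u\le M,\qquad\ep(Lu-13)+b(u)\le\rho\ \mbox{ in }\Omega,\quad\mbox{with equality where }u<M .
\ee
To obtain it, extend $b$ beyond $M$ with a large slope and minimize the associated uniformly convex functional. The maximum principle gives $13\ep\le b(u)\le2+13\ep$. Then let the slope tend to infinity.

The limit $u$ is the unique minimizer under the constraint $u\le M$. It satisfies $u\ge13\ep$, and $Lu$ is bounded in $\Omega$. So for fixed $\ep$ it is H\"older continuous, uniformly on $\mathcal K$ \cite{RS}. It tends to $13\ep$ at infinity, and it depends continuously on the parameters in the locally uniform topology.

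As $b$ is increasing, $u$ can be compared with supersolutions, and with subsolutions not exceeding $M$. (For supersolutions put $b=2$ beyond $M$.) The supersolution $C\ep+M\chi$, where $\chi$ is a smooth cut-off equal to $1$ near the support of $\rho$, gives
\be\label{out}
0\le u\le C\ep\qquad\mbox{for }|x|\ge3\ell/4 .
\ee

{\em Step 4. The shape of $u$ near one interval.} Let $I$ have generation $j$. In its variable $X$ define, on $I^*$,
$$\tilde u=\frac{u-h_j}{a_j},\qquad\tilde U=\frac{U-h_j}{a_j},\qquad\tilde\rho=2^j(\rho-b(h_j)),$$
and extend $\tilde u$ and $\tilde U$ by zero. In $I^*$, problem (\ref{aux}) becomes the obstacle problem, again with obstacle $M$, for
$$\ep(L\tilde u+\Phi_I)+\tilde b(\tilde u)=\tilde\rho,\qquad\Phi_I=2^j\big(L_x[(u-h_j)1_{\R\setminus I^*}]-13\big).$$
Here $\tilde b$ is increasing, equals $b$ on $[0,M]$, and has slope at least $r^\sigma$ on $[-1,0]$.

Given a constant $C_o$, call $I$ \emph{good} if $|\Phi_I(0)|\le C_o$ and
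\be\label{low}
u\ge h_i-a_i\ \mbox{ on }Q_i^*\qquad(0\le i\le j),
\ee
where $Q_0\supset\dots\supset Q_j=I$ is the line of ancestors of $I$. By (\ref{low}) alone, $-1\le\tilde u\le M$ and $|u-h_j|\le Ca_i$ on $Q_i^*$. Summing a geometric series as in (4) above, we see that the derivatives of $\Phi_I$ of each positive order are bounded on compact subsets of $I^*$, independently of $I$, $\ep$ and $C_o$.

\begin{lem}\label{local}
Let $I$ be good.

(a) Let $D=(X_o-\eta,X_o+\eta)$ lie at distance at least $\eta$ from $\R\setminus I^*$. If $\tilde\rho\ge b(h_k)$ on $D$, then $\tilde u(X_o)\ge h_k-C_{\eta,k}\ep$. If $\tilde\rho\le b(h_k)$ on $D$, then $\tilde u(X_o)\le h_k+C_{\eta,k}\ep$. Moreover $\|\tilde u-\tilde U\|_{L^1}=o(1)$.

(b) At each endpoint $e$ of $I$, $\ \tilde u(e)=\frac12-\ep\big(L\tilde U(e)+\Phi_I(e)+o(1)\big)$.

(c) There is a fixed $d>0$ such that $-o(1)\le\tilde u\le1+o(1)$ for $|X-e|\le d$. If $e$ is the left endpoint and $\ep$ is small, then $\tilde u$ increases in the window, and
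$$(\tilde u(X)-\tilde u(e))\,{\rm sgn}(X-e)\ge\omega\qquad\mbox{for }\omega\le|X-e|\le d .$$
The mirror statement holds at the right endpoint.
\end{lem}

{\bf Proof.} (a) Use the barriers $h_k\pm(C\ep+(M+1)\chi)$, where $\chi\ge0$ is smooth, $\chi(X_o)=0$, and $\chi=1$ outside $D$. The $L^1$ statement follows because $\tilde u$ is bounded, the late generations have small measure, and the earlier ones have a bounded number of endpoints.

(b) Let $e$ be the left endpoint, and translate it to $X=0$. The Green function $\mathcal G$ of $L+1$ on $\R$ is even and has integral $1$. It is comparable to $|X|^{\sigma-1}$ for $|X|\le1$ and to $|X|^{-1-\sigma}$ for $|X|\ge1$. This follows by integrating against $e^{-t}dt$ the heat kernel of $L$, which is comparable to $\min\{t^{-1/\sigma},t|X|^{-1-\sigma}\}$ \cite{BG}.

Extend $\theta_e$ by $0$ on the left and by $1$ on the right, and let $S=\ep^{-1/\sigma}\mathcal G(\ep^{-1/\sigma}\cdot)*\theta_e$. Then $S$ is increasing, $\ep LS+S=\theta_e$, and
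$$S(0)=\tfrac12+O(\ep^2),\qquad\min\{S,1-S\}\asymp\ep|X|^{-\sigma}\ \mbox{ for }|X|\ge\ep^{1/\sigma}.$$
The number $H=L\tilde U(e)+\Phi_I(e)$ is bounded. Given $\gamma\in(0,1)$, define
$$V^\pm=S-\ep H\pm(\ep\gamma+\sqrt\ep\,X^2)\ \mbox{ for }|X|<2d,\qquad V^\pm=\tilde u\ \mbox{ elsewhere.}$$
Choose first $d$ and then $\ep$ small. Then $S-\ep H\pm\ep\gamma\in[0,1]$ for $|X|<2d$, and on $[0,1]$ the function $\tilde b$ is the identity. By (a), $V^-\le\tilde u\le V^+$ for $|X|\ge d$. Also by (a), for $|X|<d$,
$$L(V^\pm-S)+\Phi_I=L(\tilde U-1_{(0,\infty)})+\Phi_I+o(1)=H+O(d)+o(1).$$
Hence for $|X|<d$,
$$\pm\big[\ep(LV^\pm+\Phi_I)+\tilde b(V^\pm)-\tilde\rho\big]\ge\ep(\gamma-Cd-o(1))>0 .$$
By comparison, $V^-\le\tilde u\le V^+$. Evaluating at $0$ proves (b), since $\gamma$ is arbitrary.

(c) Take $\gamma=1/2$ above. Then $\tilde u-S=O(\sqrt\ep)$ for $|X|\le d$, which gives the first claim. Let $Y=\ep^{-1/\sigma}X$. For $|Y|<1$ we have $0<\tilde u<1$, so the bounded function $z=\tilde u-S$ satisfies $L_Yz=-z-\ep\Phi_I$ there. Repeated use of the interior H\"older and Schauder estimates \cite{RS} gives $|z_Y|\le C$ for $|Y|<1/2$. On the other hand,
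$$S_Y=\mathcal G*d\theta_e\ge c(|Y|+\ep^{2/\sigma})^{\sigma-1}\qquad\mbox{for }|Y|<1/2 .$$
As $\sigma<1$, we get $\tilde u_Y\ge1$ on a fixed interval $|Y|\le Y_o$. Outside that interval $|S-\frac12|\ge c$. This proves (c). $\Box$

\medskip
{\em Step 5. Choice of the parameters.} Let $k=\frac12+12\ep$. For every $I$ define $\hat m_I$ and $\hat d_I$ by
$$\tilde u(e_\pm)=k-\ep(\hat m_I\pm\hat d_I/2).$$
Let $\Theta(t)=\min\{1,(t+\frac12)^+\}$, and define a map of $\mathcal K$ into itself as follows. Replace $\mu_I$ by the point of $[\frac12,\frac32]$ nearest to $\mu_I-\hat m_I$. Replace $\xi_I$ by the point of $[-1,1]$ nearest to $\xi_I+\hat d_I$. At a left endpoint, replace $\theta_e$ by
$$X\mapsto\Theta\Big(\omega^{-1}\big(\max_{[e-\omega,X]}\tilde u-\tilde u(e)\big)\Big),$$
and use the mirror formula at a right endpoint. This map is continuous, so it has a fixed point by the Schauder--Tychonoff theorem. At the fixed point,
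\be\label{fix}
\hat m_I\ne0\ \Rightarrow\ \mu_I=1-\tfrac12\,{\rm sgn}\,\hat m_I,\qquad\quad\hat d_I\ne0\ \Rightarrow\ \xi_I={\rm sgn}\,\hat d_I .
\ee

We show by induction on the generation that, for a suitable $C_o$ and all small $\ep$, every $I$ is good and has $\hat m_I=0$. Assume this for the proper ancestors of $I$; for the root there is nothing to assume. Put
$$Z_I=2^jL_x[(u-U)1_{\R\setminus I^*}],$$
so that
\be\label{amb}
L\tilde U(e_\pm)+\Phi_I(e_\pm)=m_I-12\pm d_I/2+Z_I(e_\pm).
\ee
By Lemma \ref{local}(a), $\|u-U\|_{L^1(Q_i^*)}=o(1)a_ir^i$ for $i<j$. Together with (\ref{out}), this gives
$$\mathop{\rm osc}_{\bar I}Z_I\le o(1)(2r)^j\sum_{i\le j}(2r)^{-i}=o(1),\qquad Z_I=2Z_P+o(1)\ \mbox{ on }\bar I,$$
where $Z_P=0$ for the root. The oscillation of $Z_P$ on $\bar P$ is $o(1)$ for the same reason. Apply Lemma \ref{local}(b) and (\ref{amb}) to $P$. Since $\hat m_P=0$, we find that $m_P+Z_P=o(1)$ on $\bar P$. Then (\ref{m}) gives
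\be\label{ind}
\big|m_I+Z_I-(\mu_I-1\pm\xi_P/4)\big|\le\tfrac1{16}+o(1)\qquad\mbox{on }\bar I .
\ee
The errors do not accumulate along the tree, because $\hat m_P$ is exactly zero.

Inequality (\ref{low}) for $i=j$ is trivial for the root, and otherwise follows from Lemma \ref{local}(a) for $P$. By (\ref{amb}), (\ref{ind}) and the bound on $\Phi_I'$, once $\ep$ is small, $|\Phi_I(0)|$ is bounded by a constant which does not depend on $C_o$. We take this constant as $C_o$. Thus $I$ is good, and Lemma \ref{local}(b) yields
$$\big|\hat m_I-(\mu_I-1\pm\xi_P/4)\big|\le\tfrac18,\qquad\hat d_I=d_I+o(1).$$
The first relation is compatible with (\ref{fix}) only if $\hat m_I=0$. This closes the induction.

It follows that $|\mu_J-1\pm\xi_I/4|\le1/8$ for the children $J$ of any $I$. If $\hat d_I>0$, then $\xi_I=1$. The right children then have $\mu_J<1$ and the left ones have $\mu_J>1$, so (\ref{sign}) gives $\hat d_I<0$, a contradiction. The case $\hat d_I<0$ is excluded in the same way. Therefore
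$$u=k_j:=h_j+ka_j\qquad\mbox{on }\partial A_j,\mbox{ for every }j .$$

{\em Step 6. The nonlinearity.} We claim that for every $j$,
\be\label{rho}
\rho_j=\Theta\big((u-k_j)/(\omega a_j)\big)\qquad\mbox{a.e.\ in }\R .
\ee
Outside $I_o^*$ both sides vanish, by (\ref{out}). Almost every other point lies in some $I^*$, of generation $i$ say, and outside $J^*$ for all the children $J$ of $I$. If it is within distance $d$ of $\partial I$ in the variable $X$, Lemma \ref{local}(c) and the fixed point property of $\theta_e$ give (\ref{rho}) for $j=i$. Otherwise $\tilde u=\tilde U+O(\ep)$ at this point, by Lemma \ref{local}(a) for $I$ or its parent, or by (\ref{out}), and the same conclusion holds. In both cases $-o(1)\le\tilde u\le1+o(1)$. So both sides of (\ref{rho}) equal $1$ for $j<i$ and $0$ for $j>i$. This proves the claim. It also shows that $u<M$ a.e., and that $\{u>k_j\}=A_j$ up to a null set.

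Consequently $Lu=g(u)$ in $\Omega$, where $g(M)=13$ and, on $[h_j,h_{j+1}]$,
$$g(z)=13+2^{-j}\phi\Big(\frac{z-h_j}{a_j}\Big),\qquad\phi(t)=\frac1\ep\Big(\Theta\big(\tfrac{t-k}\omega\big)-t\Big).$$
The function $\phi$ is Lipschitz and $\phi(0)=\phi(1)=0$. Hence $g$ is locally Lipschitz on $[0,M)$, and it is H\"older continuous on $[0,M]$ with the exponent $\beta$ given by $(r^\sigma/2)^\beta=1/2$.

Thus $u-13\ep\ge0$ solves (\ref{eq}) with $f(t)=g(t+13\ep)/\sigma$, and $f(t)=-t/(\sigma\ep)$ near $0$. It is positive in $\Omega$ by the strong maximum principle. A reflection preserving $u$ would preserve $A_0$ and $A_1$, and so would exchange the two chains of the root. This is impossible, since they satisfy (\ref{tension}) with different values of $\tau'$. $\Box$

\section{Appendix}

{\bf Proof of Lemma \ref{row}.} Let $T_i=\tau'\min\{i,N-i\}$. Consider the following function of the gaps $g_1,\dots,g_{N-1}\ge0$:
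$$\sigma\sum_{k<m}\int_{J_k}\!\int_{J_m}|x-y|^{-1-\sigma}+\sum_iT_ig_i .$$
It is continuous because $\sigma<1$, and it is strictly convex and coercive. Its derivative in $g_i$ is $-\infty$ at $g_i=0$. It therefore has a unique minimizer, which is interior and depends continuously on the lengths. The Euler--Lagrange equations are (\ref{tension}).

Write $F_{km}=\sigma(1+\sigma)\int_{J_k}\int_{J_m}|x-y|^{-2-\sigma}$. The increment of $\sum_{m\ne i}L1_{J_m}$ across $J_i$ is
$$\sum_{k<i}F_{ki}-\sum_{m>i}F_{im}=T_{i-1}-T_i,$$
which is at most $\tau'$ in absolute value. Since $F_{i,i+1}\le N\tau\to0$, all the gaps tend to infinity. Finally, for $l\le N/2$,
$$\tau'\sum_{i\le l}ig_i=\sum_{i\le l}g_i\sum_{k\le i<m}F_{km}\le\sum_{k\le l}\sum_{m>k}{\rm dist}(J_k,J_m)F_{km}\le Cl .$$
So the gaps with $l/2<i\le l$ add up to at most $C/\tau$, and the same holds when counting from the other end. The diameter is thus at most $C(N+\tau^{-1}\log N)=o(1/r)$. $\Box$

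\end{document}
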